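\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\frS}{\mathfrak S}
\newcommand{\KR}{\mathbf{KR}}
\newcommand{\B}{\mathbf B}
\newcommand{\stab}[1]{^{\{#1\}}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\BS}{BS}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newtheorem{fact}[prop]{Fact}
\newtheorem{ex}[prop]{Example}

\begin{document}

\title{Stabilizing Soergel bimodules via short exact sequences}
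\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Becker's theorems on Khovanov-Rozansky matrix factorizations and Soergel bimodules. The factorization of an acyclic MOY-graph maps onto the bimodule of the graph, and the kernel is an iterated extension of contractible pieces. This identifies it with the stabilization of the bimodule, without higher homotopies, periodic resolutions, spectral sequences or perturbation theory. Independently, one Koszul complex and a lemma on reduced words show that the Soergel bimodule of a permutation whose tableau has more than $n$ rows has finite projective dimension over the $\mathfrak{sl}(n)$ hypersurface. Kazhdan-Lusztig cells are not needed.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The $\mathfrak{sl}(n)$ link homology of Khovanov and Rozansky \cite{KR1}, like its colored version \cite{Wu1,Yon}, is assembled from matrix factorizations $\KR(\Gamma)$ attached to weighted directed graphs, the MOY-graphs. Commutative algebra offers another source of matrix factorizations. A finitely generated module $M$ over a hypersurface ring $S/(W)$ has a maximal Cohen-Macaulay approximation, and the matrix factorization presenting this approximation is called the \emph{stabilization} $M\stab{W}$. Becker \cite{Bec} compared the two constructions in three theorems. We address the following question about them.

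\medskip
\noindent\textbf{Main Question:} \textit{How little homological algebra and Kazhdan-Lusztig theory does this comparison require?}
\medskip

We state the theorems with Becker's numbering. A MOY-graph is cut into building blocks, and the first theorem concerns a single block.

\begin{introthm}[see \ref{thm:graph}]\label{thm:1}
Let $v$ be a building block with outgoing alphabets $\XX_1,\dots,\XX_k$ and incoming alphabets $\YY_1,\dots,\YY_l$. Put $r_v=\sum_{i<j}|\XX_i||\XX_j|$ and
\[
\B(v)=\Sym(\XX_1|\dots|\XX_k)\otimes_{\Sym}\Sym(\YY_1|\dots|\YY_l)\langle r_v\rangle,
\]
the tensor product being over the fully symmetric polynomials. Then $\KR(v)$ is canonically homotopy equivalent to the stabilization of $\B(v)$ for the potential $W_v=\sum x^{n+1}-\sum y^{n+1}$.
\end{introthm}

\begin{introthm}[see \ref{thm:glue} and \ref{thm:graph}]\label{thm:2}
Let $\Gamma$ be a MOY-graph without oriented cycles, with building blocks $v$ and potential $W=\sum_v W_v$. There are canonical homotopy equivalences
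\[
\bigotimes_v\B(v)\stab{W_v}\ \simeq\ \KR(\Gamma)\ \simeq\ \Big(\bigotimes_v\B(v)\Big)\stab{W}.
\]
\end{introthm}

Becker's Theorem 2 also includes a gluing statement for arbitrary modules, which is our Theorem \ref{thm:glue}.

\begin{introcor}[see \ref{cor:braid}]
The factorization of a MOY-braid $s_{i_1}\cdots s_{i_l}$ is the stabilization of the Soergel bimodule $B_{i_1}\otimes\dots\otimes B_{i_l}$.
\end{introcor}

The earlier arguments first show that a complex is a free resolution and then control a deformation of its differential. Becker uses Eisenbud's higher homotopies and eventually periodic resolutions \cite{Eis}, followed by an induction on the graph which keeps track of freeness and Tor groups. Before him, Webster \cite[Sections 1.2 and 2.4]{Web} obtained a closely related statement for uncolored acyclic tangles from a spectral sequence and a similar induction. Dyckerhoff \cite[Section 2.3]{Dyc} treats Koszul factorizations by Eisenbud's construction, while Carqueville and Murfet \cite{CM} and Rose and Wedrich \cite{RW} use homological perturbation.

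We never separate the differential into two parts. For a Koszul factorization $\{a,b\}$ over a ring $T$, the projection $\{a,b\}\to T/(a)$ has contractible kernel. Using this for one tensor factor after another, we write the projection from $\KR(\Gamma)$ to $\bigotimes_v\B(v)$ as a composite of surjections with contractible kernels. Proposition \ref{prop:recognize} says that this is enough. It holds in any rank, so forgetting the inner variables of $\Gamma$ takes no further work, and Theorems \ref{thm:1} and \ref{thm:2} are proved together.

The third theorem accounts for the relations that hold only after stabilization.

\begin{introthm}[see \ref{thm:vanish} and \ref{cor:moy}]\label{thm:3}
Let $n\geq1$ and $W=\sum_{i=1}^m(x_i^{n+1}-y_i^{n+1})$. If the Robinson-Schensted shape of $w\in\frS_m$ has more than $n$ rows, then the indecomposable Soergel bimodule $B_w$ has finite projective dimension over $\CC[x_1,\dots,x_m,y_1,\dots,y_m]/(W)$, and $B_w\stab{W}\simeq0$. Consequently the MOY-relations hold among stabilized Soergel bimodules.
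\end{introthm}

Becker derives this from Theorem \ref{thm:2}, from the classification of two-sided cells in $\frS_m$, and from the theorem that the $B_w$ categorify the Kazhdan-Lusztig basis. Our proof of the vanishing uses none of these. It keeps two of his ideas: one should reduce to the longest element of a parabolic subgroup, and $\sum x_i^{n+1}$ is a coordinate on the symmetric polynomials in $n+1$ variables. The reduction now comes from a single reduced word, and the coordinate yields an explicit finite free resolution.

Several other ingredients have precedents. Our negligible duplexes are a variant of Positselski's absolutely acyclic objects \cite{Pos}, studied for matrix factorizations in \cite{Orl,EP}; no theorem of that theory is used. Recognizing a stabilization by the maps into it is the point of view of \cite{Dyc,CM}, and is close to Webster's near-isomorphisms. Removing one Koszul factor at a time follows the exclusion of variables in \cite{KR1,KR2}. The zero locus in Lemma \ref{lem:regular} is of the kind computed by Wu \cite{Wu2}; for the regularity statement for braid-like graphs see also \cite{Con}. Lemma \ref{lem:word} is a special case of a theorem of Tenner \cite[Theorem 3.8]{Ten}. We prove all of these ingredients below. The results we quote are stated as Facts, and none of them comes from \cite{Bec}.

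\medskip
\textbf{Structure:} Section \ref{sec:stab} contains the criterion for being a stabilization and applies it to Koszul factorizations and tensor products. Section \ref{sec:graphs} proves Theorems \ref{thm:1} and \ref{thm:2}, and Section \ref{sec:soergel} proves the Corollary and Theorem \ref{thm:3}. The further material of \cite{Bec} on duality, braid closure and dg-modules is not discussed.

\section{Recognizing a stabilization}\label{sec:stab}

In this section we characterize $M\stab{W}$ by the kernel of its projection to $M$.

\subsection{Duplexes and covers}

Base rings are polynomial rings over $\CC$ in finitely many variables of positive degree. Modules are graded, with $M\langle k\rangle_i=M_{i+k}$. All potentials are homogeneous of one degree $d>0$.

\begin{definition}
A \emph{duplex} of type $(S,W)$ is a diagram $E=(E^0\xrightarrow{f}E^1\xrightarrow{g}E^0)$ of $S$-modules with $\deg f=d$, $\deg g=0$, $gf=W$ and $fg=W$. It is a \emph{matrix factorization} if $E^0$ and $E^1$ are free, of any rank. We regard an $S/(W)$-module $M$ as the duplex $(M\to0\to M)$.
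\end{definition}

Morphisms, homotopies and tensor products are given by the formulas for $2$-periodic complexes, and potentials add under tensor product. Kernels and exactness are taken componentwise. For $Y$ and $E$ of the same type, the graded $S$-linear maps form a complex $\Hom_S(Y,E)$ under the supercommutator with the structure maps. The group $[Y,E]$ of homotopy classes of morphisms is a homogeneous component of its cohomology.

A duplex is \emph{contractible} if its identity is nullhomotopic. This holds if $f$ or $g$ is bijective, the inverse being a nullhomotopy. Contractibility is preserved by restricting scalars and by tensoring with any duplex.

\begin{definition}
The \emph{negligible} duplexes of type $(S,W)$ form the smallest class which contains the contractible ones, and which contains all three terms of a short exact sequence whenever it contains two. A \emph{cover} is a surjective morphism with negligible kernel.
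\end{definition}

\begin{lem}\label{lem:covers}
The following hold:
\begin{enumerate}
\item[(a)] A composite of covers is a cover.
\item[(b)] An exact functor between categories of duplexes which preserves contractibility preserves covers.
\item[(c)] If $g\colon E^1\to E^0$ is injective, then $E\to\coker g$ has contractible kernel.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use the exact sequence $0\to\ker\alpha\to\ker\beta\alpha\to\ker\beta\to0$. For (b), the duplexes sent to negligible ones form a class with the two defining properties, so this class includes all negligible duplexes. In (c) the kernel is $(gE^1\to E^1\to gE^1)$, and its second map is bijective.
\end{proof}

For homogeneous $a,b\in S$ whose degrees add up to $d$, the \emph{Koszul factorization} of type $(S,ab)$ is
\[
\{a,b\}=\big(S\xrightarrow{\ b\ }S\langle-\deg a\rangle\xrightarrow{\ a\ }S\big).
\]

\subsection{The criterion}

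Let $W\neq0$ and $H=S/(W)$. The stabilization is defined by means of two classical results.

\begin{fact}[\cite{AB}, \cite{Eis}]\label{fact:approx}
Every finitely generated $H$-module $M$ fits into an exact sequence
\[
0\to P\to N\to M\to0
\]
of finitely generated $H$-modules, where $P$ has a finite free resolution and $N$ is maximal Cohen-Macaulay. Every such $N$ is $\coker g$ for a matrix factorization of type $(S,W)$ of finite rank.
\end{fact}

This factorization is the \emph{stabilization} $M\stab{W}$, as in \cite[Section 2]{Bec}. It comes with a surjection $M\stab{W}\to N\to M$. The next proposition shows in particular that the choices do not matter.

\begin{prop}\label{prop:recognize}
Let $M$ be a finitely generated $H$-module.
\begin{enumerate}
\item[(a)] The map $M\stab{W}\to M$ is a cover.
\item[(b)] Let $X\to M$ be a cover by a matrix factorization of any rank. There is a unique homotopy class $X\to M\stab{W}$ commuting up to homotopy with the maps to $M$, and it is a homotopy equivalence.
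\end{enumerate}
\end{prop}

\begin{proof}
(a) The factorization $\{W,1\}$ is contractible, and by Lemma \ref{lem:covers}(c) so is the kernel of $\{W,1\}\to H$. Hence $H$ is negligible, and likewise every free $H$-module of finite rank. By induction on the length of a free resolution, $P$ is negligible. So $N\to M$ is a cover. The map $M\stab{W}\to N$ is a cover by Lemma \ref{lem:covers}(c), and we compose the two.

(b) Let $Y$ be any matrix factorization of type $(S,W)$. The functor $\Hom_S(Y,-)$ is exact and sends contractible duplexes to acyclic complexes. By the long exact cohomology sequence it sends negligible duplexes to acyclic complexes, and therefore covers to quasi-isomorphisms. Thus both maps in
\[
[Y,X]\longrightarrow[Y,M]\longleftarrow[Y,M\stab{W}]
\]
are bijective. Now apply Yoneda's lemma in the homotopy category of matrix factorizations.
\end{proof}

The word ``canonical'' always refers to the equivalence in (b).

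\subsection{Koszul factorizations and tensor products}

\begin{prop}\label{prop:koszul}
If $a_1,\dots,a_k$ is a homogeneous regular sequence in $T$, then the projection $\bigotimes_{i=1}^k\{a_i,b_i\}\to T/(a_1,\dots,a_k)$ is a cover.
\end{prop}

\begin{proof}
All tensor products are over $T$. For $1\leq j\leq k$ put
\[
E_j=T/(a_1,\dots,a_{j-1})\otimes\bigotimes_{i>j}\{a_i,b_i\}.
\]
The kernel $C_j$ of $\{a_j,b_j\}\to T/(a_j)$ is contractible by Lemma \ref{lem:covers}(c). Consider
\[
0\to C_j\otimes E_j\to\{a_j,b_j\}\otimes E_j\to E_j/a_jE_j\to0.
\]
On underlying modules, the left map is the direct sum of the identity of $E_j$ and multiplication by $a_j$ on $E_j$. By regularity it is injective, so the sequence is exact. Its left term is contractible, so the right map is a cover. The projection in the statement is the composite of these covers for $j=1,\dots,k$.
\end{proof}

The general gluing theorem follows from the same criterion. It is not needed in the later sections.

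\begin{theorem}\label{thm:glue}
Let $\Lambda,Q,\Lambda'$ be base rings with potentials $U,V,U'$ such that $U+V$, $U'-V$ and $U+U'$ are nonzero. Let $M$ be a $(\Lambda\otimes Q)/(U+V)$-module, finitely generated over $\Lambda$, and let $M'$ be a $(Q\otimes\Lambda')/(U'-V)$-module, finitely generated over $\Lambda'$. Suppose that $M$ or $M'$ is free over $Q$. Then $M\otimes_QM'$ is finitely generated over $(\Lambda\otimes\Lambda')/(U+U')$, and over $\Lambda\otimes\Lambda'$ we have canonically
\[
M\stab{U+V}\otimes_Q(M')\stab{U'-V}\ \simeq\ (M\otimes_QM')\stab{U+U'}.
\]
If $M'$ is free over $Q$, then $M\otimes_QM'$ is free over each graded subring of $\Lambda$ over which $M$ is free, and symmetrically.
\end{theorem}

\begin{proof}
By symmetry let $M'$ be free over $Q$. The module $M\otimes_QM'$ is killed by $U+U'$ and is a quotient of $M\otimes_\CC M'$. Over $\Lambda$ it is a direct sum of shifts of $M$. This proves the assertions on finite generation and freeness.

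Write $X,X'$ for the stabilizations of $M,M'$. Since $X$ and $M'$ are free over $Q$, both maps in
\[
X\otimes_QX'\to X\otimes_QM'\to M\otimes_QM'
\]
are covers over $\Lambda\otimes\Lambda'$, by Proposition \ref{prop:recognize}(a) and Lemma \ref{lem:covers}(b). The source is free over $\Lambda\otimes\Lambda'$, so Proposition \ref{prop:recognize}(b) applies.
\end{proof}

\section{Khovanov-Rozansky factorizations as stabilizations}\label{sec:graphs}

In this section we apply Proposition \ref{prop:koszul} to all relations of a graph at once. Fix $n\geq1$. The letters of each alphabet have degree $2$, and $d=2n+2$.

\subsection{The factorization and the module of a MOY-graph}

A \emph{MOY-graph} $\Gamma$ is a finite directed graph with integer weights on its edges, such that the incoming and outgoing weights have equal sums at each vertex of valence greater than one. Edges of weight zero carry no variables and can be deleted, so we take all weights positive and assume there is an edge. A vertex of valence one is an \emph{input} if its edge starts there, and an \emph{output} otherwise.

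Choose finitely many \emph{marks}, at least one on each edge, including all inputs and outputs but no other vertex. A mark $\mu$ gets its own alphabet $\XX_\mu$, whose size is the weight of its edge. The ring $\Sym(\XX_\mu)$ of symmetric polynomials is the polynomial ring in the elementary symmetric polynomials $e_i(\XX_\mu)$, $1\leq i\leq|\XX_\mu|$. We write $\Sym(\XX_1|\dots|\XX_k)=\bigotimes_i\Sym(\XX_i)$ and
\[
T=\bigotimes_{\text{all }\mu}\Sym(\XX_\mu)\ \supset\ S=\bigotimes_{\mu\text{ input or output}}\Sym(\XX_\mu).
\]

Cutting $\Gamma$ at the marks leaves stars and segments, the \emph{building blocks}. For a block $v$, let $\XX_v$ and $\YY_v$ be the unions of the alphabets at its outgoing and incoming ends. They have the same size $m_v$. Put
\[
W_v=\sum_{x\in\XX_v}x^{n+1}-\sum_{y\in\YY_v}y^{n+1},\qquad a_{v,i}=e_i(\XX_v)-e_i(\YY_v)\quad(1\leq i\leq m_v).
\]
A power sum is a polynomial in the $e_i$, so $W_v=\sum_ia_{v,i}b_{v,i}$ for some homogeneous $b_{v,i}$ in the ring of the ends of $v$. Over that ring, $\KR(v)=\bigotimes_i\{a_{v,i},b_{v,i}\}\langle r_v\rangle$, with $r_v$ as in Theorem \ref{thm:1}, and $\B(v)$ is the quotient by the $a_{v,i}$ with the same shift. Tensoring over the rings of the shared marks gives
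\[
\KR(\Gamma)=\bigotimes_v\KR(v)=\bigotimes_{v,i}\{a_{v,i},b_{v,i}\}\langle r\rangle,\qquad
\B(\Gamma)=\bigotimes_v\B(v)=T/(a_{v,i})_{v,i}\,\langle r\rangle,
\]
where $r=\sum_vr_v$ and the Koszul factorizations are now taken over $T$. The inner marks cancel in $W=\sum_vW_v$, so $W\in S$. We regard $\KR(\Gamma)$ and $\B(\Gamma)$ as duplexes of type $(S,W)$. The first is a matrix factorization, because $T$ is free over $S$.

\subsection{Graphs without oriented cycles}

We use the Nullstellensatz and the Cohen-Macaulay property of polynomial rings in the following form.

\begin{fact}[{see \cite[Section 2.1]{BH}}]\label{fact:hsop}
If $k$ homogeneous elements of positive degree in a polynomial ring in $k$ variables have no common zero except the origin, then they form a regular sequence in any order, and the quotient by them is finite-dimensional.
\end{fact}

\begin{lem}\label{lem:regular}
If $\Gamma$ has no oriented cycles, then the $a_{v,i}$ form a regular sequence in $T$, and $\B(\Gamma)$ is finitely generated over $S$.
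\end{lem}

\begin{proof}
Add to the $a_{v,i}$ the variables $e_i(\XX_\mu)$ of all inputs $\mu$. Every other mark is an outgoing end of exactly one block, so the enlarged list has $\dim T$ members.

At a common zero of the list, form the polynomials $f_\mu(t)=1+\sum_{i\geq1}e_i(\XX_\mu)t^i\in\CC[t]$. The equations say that $f_\mu=1$ at the inputs and that at each block
\[
\prod_{\mu\text{ outgoing}}f_\mu=\prod_{\mu\text{ incoming}}f_\mu.
\]
If the right side is $1$, then each factor on the left is a unit with constant term $1$, and so equals $1$. As there is no oriented cycle, induction along the orientation gives $f_\mu=1$ for all $\mu$. Hence the only common zero is the origin.

By Fact \ref{fact:hsop} the $a_{v,i}$ form a regular sequence, and $\B(\Gamma)$ is finite-dimensional modulo the input variables. By the graded Nakayama lemma it is finitely generated over the subring of $S$ which these variables generate.
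\end{proof}

\begin{theorem}\label{thm:graph}
If $\Gamma$ has no oriented cycles, then canonically
\[
\bigotimes_v\B(v)\stab{W_v}\ \simeq\ \KR(\Gamma)\ \simeq\ \B(\Gamma)\stab{W}.
\]
\end{theorem}

\begin{proof}
The graph has an input, so $W\neq0$. By Lemma \ref{lem:regular} and Proposition \ref{prop:koszul}, the projection $\KR(\Gamma)\to\B(\Gamma)$ is a cover over $T$, hence over $S$ by Lemma \ref{lem:covers}(b). Proposition \ref{prop:recognize}(b) gives the second equivalence. For a single block it reads $\KR(v)\simeq\B(v)\stab{W_v}$, which is Theorem \ref{thm:1}. The tensor product of these equivalences over all blocks is the first equivalence.
\end{proof}

\section{Soergel bimodules over the hypersurface}\label{sec:soergel}

In this section $R=\CC[x_1,\dots,x_m]$ and $p=\sum_ix_i^{n+1}$. We view $R$-bimodules as modules over $\CC[x,y]=R\otimes R$ and take $W=p(x)-p(y)$. The hypersurface ring is then
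\[
H=\CC[x,y]/(W)=R\otimes_{\CC[p]}R.
\]
Thus an $H$-module is a bimodule on which the left and right actions of $p$ agree.

\subsection{Bott-Samelson bimodules and braids}

Let $s_i=(i,i+1)$ and $B_i=R\otimes_{R^{s_i}}R\langle1\rangle$. For a word $\ul w=s_{i_1}\cdots s_{i_l}$ put $\BS(\ul w)=B_{i_1}\otimes_R\dots\otimes_RB_{i_l}$. This is an $H$-module, because $p$ is symmetric. It is free of finite rank as a left and as a right $R$-module, because $R=R^{s_i}\oplus x_iR^{s_i}$.

The word $\ul w$ also describes a MOY-braid on $m$ strands of weight $1$. Each letter $s_i$ merges the strands $i$ and $i+1$ into an edge of weight $2$ and splits it again.

\begin{cor}\label{cor:braid}
There is a canonical homotopy equivalence $\KR(\ul w)\simeq\BS(\ul w)\stab{W}$.
\end{cor}

\begin{proof}
The module of the graph $s_i$ is $B_i$, and stacking graphs corresponds to $\otimes_R$. A braid has no oriented cycles, so Theorem \ref{thm:graph} applies.
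\end{proof}

\emph{Soergel bimodules} are the summands of finite direct sums of shifts of the $\BS(\ul w)$. Like all finitely generated graded bimodules, they have the Krull-Schmidt property. For an interval $I\subset\{1,\dots,m\}$, let $w_I\in\frS_m$ reverse $I$ and fix its complement, and let $R^I$ be the ring of polynomials symmetric in the $x_i$ with $i\in I$. We write $\ell$ for the length, that is, the number of inversions.

\begin{fact}[{\cite{Soe,Wil}; see also \cite[Section 1.1]{Eli}}]\label{fact:soergel}
Up to shift, the indecomposable Soergel bimodules are bimodules $B_w$, $w\in\frS_m$, with the following properties.
\begin{enumerate}
\item[(a)] For each reduced word $\ul w$ of $w$, the bimodule $\BS(\ul w)$ is the direct sum of $B_w$ and shifts of bimodules $B_z$ with $\ell(z)<\ell(w)$. No shift of $B_w$ is a summand of $\BS(\ul u)$ for a word $\ul u$ with fewer than $\ell(w)$ letters.
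\item[(b)] $B_{w_I}\cong R\otimes_{R^I}R\langle\ell(w_I)\rangle$.
\end{enumerate}
\end{fact}

\subsection{Permutations with more than $n$ rows}

\begin{theorem}\label{thm:vanish}
If the Robinson-Schensted shape of $w\in\frS_m$ has more than $n$ rows, then $B_w$ has finite projective dimension over $H$, and $B_w\stab{W}\simeq0$.
\end{theorem}

The hypothesis enters only through Schensted's theorem.

\begin{fact}[\cite{Sch}]\label{fact:schensted}
The number of rows in the Robinson-Schensted shape of $w$ is the maximal length of a decreasing subsequence of $w(1),\dots,w(m)$.
\end{fact}

There are two steps. We first find a factor $w_I$ with $|I|=n+1$ in a reduced word of $w$, and then resolve every product containing $B_{w_I}$.

\begin{lem}\label{lem:word}
If $w$ has a decreasing subsequence of length $n+1$, then $w=u\,w_I\,u'$ for an interval $I$ of size $n+1$, with $\ell(w)=\ell(u)+\ell(w_I)+\ell(u')$.
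\end{lem}

\begin{proof}
We use induction on $\ell(w)$. Let $i_0<\dots<i_n$ be the positions of the subsequence. If they form an interval $I$, reversing these entries removes exactly $\ell(w_I)$ inversions, so we take $u=ww_I$ and $u'=1$.

Otherwise $i_{k+1}>i_k+1$ for some $k$. Since $w(i_k)>w(i_{k+1})$, there is a $j$ with $i_k\leq j<i_{k+1}$ and $w(j)>w(j+1)$. At most one of $j,j+1$ is a position of the subsequence, so exchanging these two entries keeps its terms in the same order. Thus $ws_j$ satisfies the hypothesis and has length $\ell(w)-1$. Factor $ws_j$ by induction and multiply by $s_j$ on the right.
\end{proof}

\begin{lem}\label{lem:resolution}
Let $I$ be an interval of size $n+1$, and let $C=\BS(\ul u)$ and $C'=\BS(\ul u')$ for any two words. Then $C\otimes_RB_{w_I}\otimes_RC'$ has a finite free resolution over $H$.
\end{lem}

\begin{proof}
The symmetric polynomials in $n+1$ variables are generated by the first $n+1$ power sums. Hence $R^I$ is generated by $m$ elements $t_1,\dots,t_m$, namely $t_1=p$, the first $n$ power sums in the $x_i$ with $i\in I$, and the $x_j$ with $j\notin I$. By Fact \ref{fact:soergel}(b), up to shift
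\[
B_{w_I}=\CC[x,y]\big/\big(t_1(x)-t_1(y),\dots,t_m(x)-t_m(y)\big).
\]
Together with $y_1,\dots,y_m$ these $m$ differences vanish only at the origin, so they form a regular sequence by Fact \ref{fact:hsop}. The first of them is $W$. Therefore $B_{w_I}$ is the quotient of $H$ by a regular sequence, and the Koszul complex of that sequence is a finite free resolution over $H$.

Apply the exact functor $C\otimes_R-\otimes_RC'$ to this resolution. It sends $H=R\otimes_{\CC[p]}R$ to $C\otimes_{\CC[p]}C'$. This $H$-module is free of finite rank, because $C$ is free as a left $R$-module, $C'$ is free as a right $R$-module, and on each of them the two actions of $p$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
By Fact \ref{fact:schensted} and Lemma \ref{lem:word}, $w$ has a reduced word $\ul u\,\ul{w_I}\,\ul u'$ with $|I|=n+1$. So $B_w$ is a summand of $C\otimes_R\BS(\ul{w_I})\otimes_RC'$, where $C=\BS(\ul u)$ and $C'=\BS(\ul u')$. Decompose the middle factor by Fact \ref{fact:soergel}(a). A term $C\otimes_RB_z\otimes_RC'$ with $\ell(z)<\ell(w_I)$ is a summand of the bimodule of a word with fewer than $\ell(w)$ letters, so no shift of $B_w$ is a summand of it. By Krull-Schmidt, $B_w$ is a summand of $C\otimes_RB_{w_I}\otimes_RC'$. It has finite projective dimension by Lemma \ref{lem:resolution}.

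For $M=B_w$ we may therefore take $N$ free in Fact \ref{fact:approx}. Then $B_w\stab{W}$ is a direct sum of shifts of $\{W,1\}$, which is contractible.
\end{proof}

\begin{ex}
Let $n=2$ and $w=4231$ in one-line notation, with decreasing subsequence $4,2,1$. One exchange gives $ws_3=4213$, so $w=s_3\,w_{\{1,2,3\}}\,s_3$. Hence $B_w$ is a summand of $B_3\otimes_RB_{w_{\{1,2,3\}}}\otimes_RB_3$.
\end{ex}

Finally, let $J$ be the subgroup of the split Grothendieck ring of Soergel bimodules spanned by the shifts of the $B_w$ whose shape has more than $n$ rows. The \emph{MOY-relations} of \cite{Bec} are the equalities modulo $J$. As recalled in the introduction there, $J$ corresponds to the kernel of the action of the Hecke algebra on the $m$-th tensor power of the vector representation of $\mathcal U_q(\mathfrak{sl}(n))$.

\begin{cor}\label{cor:moy}
Soergel bimodules whose classes agree modulo $J$ have homotopy equivalent stabilizations.
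\end{cor}

\begin{proof}
By Krull-Schmidt, the two bimodules become isomorphic after deleting the summands to which Theorem \ref{thm:vanish} applies. These have contractible stabilization, and stabilization commutes with shifts and finite direct sums.
\end{proof}

\end{document}
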